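# Why the amplitude–exponent relation for O(n) models on antiperiodic bars is nearly, but not exactly, true

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of critical O($n$) models on $S^1\times S^1\times\mathbb R$ with antiperiodic boundary conditions suggest that the ratio of the spin and energy correlation lengths equals the inverse ratio of the scaling dimensions. We compute this ratio for all $n$ through second order in $\varepsilon=4-d$. The cross-section enters through only three constants. On the sphere, where the relation is exact, they are $(1,\,0,\,1/2)$. On the antiperiodic torus they are $(16/3\sqrt3\pi,\,0.018,\,0.358)$, the first being $0.980$. The relation therefore fails at first order for every $n$, but by very little. Directly in three dimensions we derive both correlation lengths rigorously from the lattice transfer matrix, taking $n\to\infty$ and then the width to infinity. We prove that their ratio is below $3.8$, whereas the relation requires $4$. Its value is $3.72$.

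## I. Introduction

At a critical point the correlation lengths along an infinite bar grow in proportion to its width $L$, with universal amplitudes. For some cross-sections, conformal symmetry expresses these amplitudes through bulk exponents.

*Strips and spheres –* On $S^{d-1}\times\mathbb R$ an operator of dimension $x$ has a correlation length equal to the radius divided by $x$ [1]. For the spin $\sigma$ and the energy density $e$ this gives

$$\rho\equiv\lim_{L\to\infty}\frac{\xi_\sigma}{\xi_e}=\frac{x_e}{x_\sigma}. \tag{1}$$

*Toroidal bars –* No such argument exists for $S^1\times S^1\times\mathbb R$. Nevertheless Henkel [2] and Weston [3] found Eq. (1) to hold numerically for the Ising model when both transverse directions are antiperiodic. Weigel and Janke [4] confirmed this with much better precision and extended it to $n=2$, $3$ and $10$. For

$$R=\frac{\rho}{x_e/x_\sigma} \tag{2}$$

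they obtained $R=1.0037(45)$, and for periodic boundaries they suggested $R=4/3$. Their data extrapolate to $\rho\approx4$ and $\rho\approx16/3$, respectively, as $n\to\infty$, whereas the spherical model gives $2$ [5]. They asked for a field-theoretic explanation and for the exact large-$n$ ratios.

*Torus spectra –* The large-$n$ amplitude of $\xi_\sigma$ has long been known [5–7]. More recently the same transfer-matrix gaps have been studied as energy levels of quantum critical systems. Whitsitt and Sachdev [8] used the continuum saddle point at $n=\infty$, including twisted sectors, and identified the singlet levels with zeros of the polarization bubble. Schuler et al. [9] and Whitsitt et al. [10] developed a one-loop $\varepsilon$ expansion, which Ref. [9] applies to the antiperiodic Ising model as well.

The second-order antiperiodic result and the comparison with the sphere given below are, to our knowledge, new. So is the rigorous treatment of the singlet gap. The large-$n$ convergence theorems we know [11] concern correlations at fixed distances, which do not determine this gap.

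Section II defines the models. In Sec. III we derive a second-order formula for $\rho$ and test it on the sphere. Section IV applies it to the torus. Section V treats the three-dimensional lattice model as $n\to\infty$, and Sec. VI concludes. The lattice sums and the proofs are in the appendices. No simulations are used.

## II. Models and observables

The lattice model is

$$\mathcal H=-J\sum_{\langle xy\rangle}\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y,\qquad \boldsymbol\sigma_x\in S^{n-1},$$

on an $L\times L\times\infty$ simple cubic bar. Antiperiodic boundaries reverse the bonds across one seam in each transverse direction. The energy density at a site is half the energy of its six bonds. As in Ref. [4], we sum each observable over a layer. If $G(z)$ is the connected correlation of two such sums, then $1/\xi=-\lim_{z\to\infty}z^{-1}\ln G(z)$.

For the $\varepsilon$ expansion we use the massless, dimensionally regularized theory

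$$\int d^dx\left[\tfrac12(\partial\phi)^2+\frac{g_0}{4!}(\phi^2)^2\right].$$

The cross-section has dimension $D=3-\varepsilon$ and volume $V$. The torus is continued in the usual way [12], as a hypercube that is antiperiodic in all $D$ directions. It has no zero mode, so ordinary perturbation theory applies (compare Ref. [13]). We abbreviate

$$a=\frac{n+2}{n+8},\qquad h=\frac{3(3n+14)}{(n+8)^2}.$$

## III. The two-particle level to second order

Let $\omega=1/\xi_\sigma$ be the exact one-particle gap. It is shared by $M$ modes related by symmetry, with $M=2^D$ on the torus and $M=1$ on the sphere. Among the two-particle states built from these modes, exactly one is invariant under O($n$) and under the symmetries of the cross-section. The layer sum of $\phi^2$ creates this state already at zeroth order, so its energy is $E=1/\xi_e$. We locate it as a pole of the four-point function, following Lüscher's finite-volume method [14].

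The one-loop vertex is

$$\frac{g_0}{3}(\delta_{\alpha\beta}\delta_{\gamma\delta}+\text{2 perms})-\frac{g_0^2}{18}\Big\{\big[(n+4)\delta_{\alpha\beta}\delta_{\gamma\delta}+2\delta_{\alpha\gamma}\delta_{\beta\delta}+2\delta_{\alpha\delta}\delta_{\beta\gamma}\big]B_s+\text{2 crossed terms}\Big\}.$$

Contract with $\delta_{\gamma\delta}$ and include the factor $1/2$ of a two-particle loop. With $\lambda_0=(n+2)g_0/6$, the singlet amplitude is

$$\lambda_0-\lambda_0^2\Big[B_s+\frac{3}{n+2}(B_t+B_u)\Big],\qquad B_s=\frac1V\sum_k\frac{1}{\omega_k(4\omega_k^2-E^2)}. \tag{3}$$

Near $E=2\omega$, each two-particle loop of the Bethe–Salpeter series splits into two parts:

- the pole term $M/[V\omega(4\omega^2-E^2)]$, in which both lines are on shell in the lowest level;
- a regular remainder, which for $B_s$ is the sum $B'$ over the higher modes.

Collect everything regular into an on-shell kernel $\lambda'$. The pole terms then form a geometric series, which is singular at

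$$E^2-4\omega^2=\frac{M\lambda'}{V\omega},\qquad \lambda'=\lambda_0-\lambda_0^2\Big[B'+\frac{6}{n+2}\bar B\Big]+O(g^3). \tag{4}$$

Here $\bar B$ is the crossed bubble at zero energy transfer, averaged over the incoming and outgoing lowest modes. On the torus,

$$\bar B=\frac1{M^2}\sum_{k,k'}\frac1V\sum_q\frac{1}{2\omega_q\omega_{q'}(\omega_q+\omega_{q'})},\qquad q'=q+k-k'. \tag{5}$$

Inside $\lambda'$ we may set $E=2\omega$ and use free frequencies, at a cost $O(g^3)$. The two-loop self-energy is already contained in $\omega$. Its other effects, such as the residue $1+O(g^2)$ of the propagator, also enter Eq. (4) at $O(g^3)$.

Define finite parts by

$$8\pi^2B'=\frac1\varepsilon+b_s,\qquad 8\pi^2\bar B=\frac1\varepsilon+b_t .$$

In minimal subtraction at unit scale, the bare coupling and the fixed point are [15]

$$g_0=16\pi^2u\Big[1+\frac{(n+8)u}{3\varepsilon}+\dots\Big],\qquad u^*=\frac{3\varepsilon}{n+8}(1+h\varepsilon+\dots).$$

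Since $1+6/(n+2)=1/a$, the poles cancel in $\lambda'$. At the fixed point,

$$\lambda'=8\pi^2a\varepsilon\,\big\{1+\varepsilon[h-ab_s-(1-a)b_t]\big\}+O(\varepsilon^3).$$

Finally, write

$$\frac{2\pi^2M}{V\omega^3}=\kappa\,[1+(p_0+p_1a)\varepsilon+O(\varepsilon^2)]. \tag{6}$$

Dividing Eq. (4) by $\omega^2$ and taking the square root gives

$$\boxed{\rho=2+\kappa a\varepsilon+\kappa a\varepsilon^2\,(h+c_0+c_1a)+O(\varepsilon^3)} \tag{7}$$

with

$$c_0=p_0-b_t,\qquad c_1=p_1+b_t-b_s-\kappa/4. \tag{8}$$

The constants $\kappa$, $c_0$ and $c_1$ depend on the cross-section and not on $n$. Two known cases test the calculation.

*Anharmonic oscillator –* For one mode of unit frequency with perturbation $\gamma q^4$, we have $\lambda_0=12\gamma$, $\omega^2=1+6\gamma+\dots$, $B'=0$ and $\bar B=1/4$. Equation (4) gives $E-2\omega=3\gamma-\frac{153}{4}\gamma^2$, which is the Rayleigh–Schrödinger value of $E_2-2E_1+E_0$.

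*Sphere –* On the unit sphere the free frequencies and their multiplicities are

$$\omega_l=l+1-\frac\varepsilon2,\qquad d_l=\frac{2\omega_l\,\Gamma(l+2-\varepsilon)}{l!\,\Gamma(3-\varepsilon)}.$$

The lowest mode is constant, so $\bar B=\sum_ld_l/(4V\omega_l^3)$, and

$$\sum_l\frac{d_l}{\omega_l^3}=\frac{2\,[\zeta(1+\varepsilon)+O(\varepsilon)]}{\Gamma(3-\varepsilon)}=\frac1\varepsilon+\frac32+O(\varepsilon).$$

Put $2\pi^2/V=1+v\varepsilon+\dots$. Then $b_t=v+3/2$ and

$$b_s-b_t=-1+\sum_{j\ge2}\frac1{j(j^2-1)}=-\frac34 .$$

Since $\omega=1-\varepsilon/2+O(\varepsilon^2)$, we have $\kappa=1$, $p_0=v+3/2$ and $p_1=0$. Hence

$$(\kappa,c_0,c_1)_{\rm sphere}=(1,\,0,\,1/2). \tag{9}$$

The known two-loop dimensions [15] are

$$x_\sigma=1-\frac\varepsilon2+\frac{(n+2)\varepsilon^2}{4(n+8)^2},\qquad x_e=2-\varepsilon+a\varepsilon+\frac{(n+2)(13n+44)\varepsilon^2}{2(n+8)^3}.$$

Their ratio is $2+a\varepsilon+a\varepsilon^2(h+a/2)$. Equations (7) and (9) reproduce it for every $n$, as Eq. (1) demands.

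## IV. Results: amplitude ratios

Set $L=1$. The antiperiodic momenta are $k=\pi p$, with all components of $p$ odd. Let $Z(s)=\sum_p|p|^{-2s}$, analytically continued. The tadpole diagram gives

$$\omega^2=\pi^2D+4\pi a\varepsilon Z(\tfrac12)+O(\varepsilon^2).$$

Inserting this and $M=2^D$ in Eq. (6) yields

$$\kappa=\frac{16}{3\sqrt3\,\pi},\qquad p_0=\frac12-\ln2,\qquad p_1=-\frac2\pi Z(\tfrac12).$$

Appendix A gives $Z(\frac12)=-0.40097$, $b_s=-0.5592$ and $b_t=-0.2112$. Therefore

$$(\kappa,c_0,c_1)_{\rm torus}=(0.98014,\;0.018,\;0.358). \tag{10}$$

Dividing Eq. (7) by its value on the sphere, we obtain

$$\boxed{R=1-\frac{1-\kappa}{2}\,a\varepsilon-a\varepsilon^2\Big[\frac{1-\kappa}{2}h-\frac{\kappa c_0}{2}+\frac{\kappa(1-2c_1)}{4}a\Big]+O(\varepsilon^3)} \tag{11}$$

or, numerically,

$$R=1-0.00993\,a\varepsilon-a\varepsilon^2\,(0.0099\,h-0.0089+0.0695\,a)+O(\varepsilon^3).$$

Since $\kappa\ne1$, the relation (1) fails at first order for every $n\ge1$. This conclusion needs no lattice sum.

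Equations (9) and (10) also explain why the relation works so well. At first order, a contact interaction shifts the singlet pair by an amount proportional to $(n+2)u$ on either cross-section. The dependence on $n$ is thus automatically that of the anomalous dimension of $\phi^2$. Only $M/V\omega^3$ remembers the geometry, and it happens to be equal on the two cross-sections to within 2%. At second order, the large term $h$ is common to both and $c_0$ is almost zero. The one appreciable mismatch, in $c_1$, is multiplied by $a^2$, which is only $1/9$ for the Ising model.

**Table I.** The series (11) at $\varepsilon=1$, and values in $d=3$. The finite-$n$ entries of the last column are quotients of the ratios listed in Ref. [4].

| $n$ | Eq. (11) | $d=3$ |
|---|---|---|
| 1 | 0.990 | 1.004(5) |
| 2 | 0.986 | 1.006(16) |
| 3 | 0.983 | 0.999(25) |
| 10 | 0.966 | 1.008(25) |
| $\infty$ | 0.929 | 0.930 (Sec. V) |

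For $n\le3$ the predicted violation is 1–2%. The Ising entry lies almost three standard deviations below the simulation, and the other finite-$n$ entries lie within two. We have no bound on the omitted orders, so the Ising difference is not by itself a contradiction. The three-digit agreement at $n=\infty$ must be partly luck: truncating $\rho-x_e/x_\sigma$ instead of $R$ gives $0.96$.

*Dependence on the layer sum –* At transverse momentum $2\pi(1,\dots,1)$, only one ordered pair of lowest modes contributes to the pole term, instead of $M$. The corresponding level gives $E/\omega=2+\kappa a\varepsilon/8+O(\varepsilon^2)$. The point-to-point energy correlation therefore decays more slowly than the layer-summed one, and does not obey Eq. (1) even approximately at first order.

*Four dimensions –* In $d=4$ the running coupling replaces $\varepsilon$ by $1/\ln L$ at leading order. Thus $\xi_\sigma/\xi_e\simeq2+\kappa a/\ln L$ and $R=1$, which answers a question raised in Ref. [4] for antiperiodic boundaries.

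## V. The limit of infinite spin dimensionality

The results of this section are rigorous statements about the three-dimensional lattice model. Let $N=L^2$ with $L\ge3$, and let $\beta J=nK_n$ with $K_n\to K>0$. For the allowed transverse momenta $k$, put $A_k=2\cos k_1+2\cos k_2$. Define $\mu$ and $\omega_k>0$ by

$$2\cosh\omega_k=\mu-A_k,\qquad \frac1N\sum_k\frac1{2\sinh\omega_k}=K. \tag{12}$$

The solution is unique, since the sum decreases from $\infty$ to $0$ as $\mu$ increases. Let $\omega_1<\omega_2$ be the two smallest distinct values of $\omega_k$. The function

$$\Pi_L(E)=\sum_k\frac{\coth\omega_k}{\cosh2\omega_k-\cosh E} \tag{13}$$

increases from $-\infty$ to $+\infty$ on $(2\omega_1,2\omega_2)$. Call its zero there $E_*$.

**(i) Fixed width.** *As $n\to\infty$, $1/\xi_\sigma\to\omega_1$. For periodic boundaries, $1/\xi_e\to E_*$. The same holds for antiperiodic boundaries whenever $E_*<4\omega_1$.*

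The proof is in Appendix B. It uses the scalar products of the spins as collective coordinates, an idea familiar from large-$n$ quantum mechanics [16].

Now take $\beta$ to be the bulk critical coupling $\beta_c(n)$, and let

$$K_c=\int\frac{d^3p}{(2\pi)^3}\,\frac1{6-2\sum_i\cos p_i}.$$

The infrared bound gives $\beta_cJ\le nK_c$ [17]. For each $K<K_c$, the model with $\beta J=nK$ has a mass gap once $n$ is large [18]. Hence $\beta_cJ/n\to K_c$.

Let $k$ now run over $2\pi\mathbb Z^2$ (periodic) or $2\pi(\mathbb Z+\frac12)^2$ (antiperiodic). Put $\Omega_k^2=k^2+\Delta^2>0$, with lowest values $\Omega_1<\Omega_2$. Define $\Delta^2$, and $\mathcal E\in(2\Omega_1,2\Omega_2)$, by

$$F(\Delta^2)\equiv\int_0^\infty\frac{d\tau}{\sqrt{4\pi\tau}}\Big[\sum_ke^{-\tau\Omega_k^2}-\frac1{4\pi\tau}\Big]=0,\qquad \sum_k\frac1{\Omega_k(4\Omega_k^2-\mathcal E^2)}=0. \tag{14}$$

**(ii) Critical amplitudes.** *At $\beta=\beta_c(n)$, for both boundary conditions,*

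$$\lim_{L\to\infty}\lim_{n\to\infty}\frac L{\xi_\sigma}=\Omega_1,\qquad \lim_{L\to\infty}\lim_{n\to\infty}\frac L{\xi_e}=\mathcal E .$$

**(iii) Violation of the relation.** *For antiperiodic boundaries, $\mathcal E/\Omega_1<3.8$.*

Both are proved in Appendix C. With the large-$n$ dimensions $x_\sigma=1/2$ and $x_e=2$, statement (iii) says $R<0.95$.

Equations (14) are the continuum equations of Ref. [8], and we claim no priority for them or for their numerical solution. What (i) and (ii) add is that their roots are the correlation lengths of the lattice model. In particular, no lower state couples to the energy.

For antiperiodic boundaries the roots are

$$\Omega_1=3.670,\qquad \mathcal E=13.65,\qquad \rho=3.72,\qquad R=0.930. \tag{15}$$

The first number reproduces the known amplitude $x_\sigma/\Omega_1=0.13624$ [5,6]. For periodic boundaries, the values $1.512$ and $8.126$ tabulated in Ref. [8] give $\rho=5.37$ and $R=1.344$. This is close to $4/3$ but differs from it.

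The proof also locates the mismatch with the spherical model. The O($n$) model fixes the length of every spin in every layer. Projecting out these fluctuations moves the singlet level from the pole of $\Pi_L$ at $2\omega_1$, which is the spherical value, to the zero at $E_*$.

## VI. Conclusions

The amplitude–exponent relation on antiperiodic bars fails in both limits where it can be tested analytically. Near four dimensions it fails at first order in $\varepsilon$, for every $n$. In three dimensions it fails by 7% at $n=\infty$. Its numerical success is explained by Eq. (7): the antiperiodic torus and the sphere share the same dependence on $n$, with nearly the same geometric constants.

Two limitations remain. Sections III and IV are renormalized perturbation theory and give no error bound at $\varepsilon=1$. Section V takes $n\to\infty$ before $L\to\infty$, and we have not proved that these limits commute. We therefore do not rigorously exclude $R=1$ at a particular finite $n$ in $d=3$. Equation (11) predicts a deviation that grows with $n$, so a measurement of $\xi_e$ to half a percent at $n\ge10$ would be a sharp test.

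## Appendix A: Lattice sums

Let $\theta_2(\tau)=\sum_me^{-\pi\tau(m+1/2)^2}$ and $\theta_4(\tau)=\sum_l(-1)^le^{-\pi\tau l^2}$, so that $\theta_2(\tau)=\tau^{-1/2}\theta_4(1/\tau)$. Splitting the Mellin integral at $\tau=1$ gives

$$Z(s)=\frac{(\pi/4)^s}{\Gamma(s)}\Big\{\frac1{s-D/2}+\int_1^\infty d\tau\,\big[\tau^{s-1}\theta_2^D+\tau^{D/2-s-1}(\theta_4^D-1)\big]\Big\}.$$

Each term integrates to an incomplete gamma function, and three or four terms of each series suffice. At $D=3$,

$$Z(\tfrac12)=-0.40097,\qquad Z(\tfrac52)=0.62246,\qquad Z(\tfrac72)=0.17804.$$

For $D=3-\varepsilon$,

$$\frac2\pi Z(\tfrac32)=\frac1\varepsilon+\frac12(0.38103-0.06237)=\frac1\varepsilon+0.15933 .$$

*Direct bubble –* We have $8\pi^2B'=(2/\pi)\sum'_p[\,|p|(p^2-D)]^{-1}$, where the prime omits $p^2=D$. After subtracting $Z(\frac32)$ the sum converges, so we may set $D=3$:

$$b_s=0.15933+\frac2\pi\Big\{-\frac8{3^{3/2}}+{\sum_p}'\Big[\frac3{|p|^5}+\frac9{|p|^7}+\frac{27}{|p|^7(p^2-3)}\Big]\Big\}.$$

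The braces equal $-1.53960+0.32778+0.06277+0.02032$. Thus $b_s=-0.5592$.

*Crossed bubble –* In Eq. (5) use

$$\frac2{|p||p'|(|p|+|p'|)}=\int_0^1\frac{dy}{[(1-y)p^2+yp'^2]^{3/2}} .$$

Under the average over $k$ and $k'$, each component of $p'-p$ is independently $0$ or $\pm2$, with weight $1/2$ for $0$. The sum therefore factorizes. With $w=e^{-\pi\tau y(1-y)}$,

$$8\pi^2\bar B=\frac12\int_0^\infty d\tau\,\tau^{1/2}\int_0^1dy\,\Theta^D,\qquad \Theta=\frac12\theta_2(\tau)+\frac w2\sum_me^{-\pi\tau(m+1/2+y)^2}.$$

Poisson summation gives $\sqrt\tau\,\Theta=\frac12\sum_l(-1)^le^{-\pi l^2/\tau}(1+w\cos2\pi ly)$. Extracting the pole,

$$2b_t=\int_1^\infty d\tau\,\tau^{1/2}\int_0^1dy\,\Theta^3+\int_0^1\frac{d\tau}\tau\int_0^1dy\,\big[(\sqrt\tau\,\Theta)^3-1\big].$$

The first integral is a rapidly convergent sum of error functions and equals $0.2045$. In the second, keeping only $l=0$ gives

$$\sum_{j\ge1}\frac{(-\pi)^j(j-1)!}{(2j+1)!}\,\frac{3+3\cdot2^j+3^j}{8}=-0.6013 .$$

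The terms containing $e^{-\pi/\tau}$ and $e^{-2\pi/\tau}$ add $-0.0267$ and $+0.0010$, and the rest is below $10^{-4}$. Thus $b_t=-0.2112$.

## Appendix B: The transfer matrix at large $n$

*Reduction to Gram matrices –* Write two adjacent layers as $N\times n$ matrices $S$ and $S'$ with unit rows. Set

$$Q=SS^T,\qquad Q'=S'S'^T,\qquad C=SS'^T,\qquad G=\begin{pmatrix}Q&C\\C^T&Q'\end{pmatrix}.$$

Let $A$ be the signed adjacency matrix of a layer, whose eigenvalues are the $A_k$. The transfer kernel is

$$T=\exp\{nK[\tfrac14\operatorname{tr}A(Q+Q')+\operatorname{tr}C]\}.$$

It is compact, positive definite and pointwise positive. Its leading eigenfunction is therefore unique. That function is invariant under O($n$) and under the group $\mathcal G$ of layer translations, rotations and reflections. In the antiperiodic case these act as signed permutations of the sites.

The Gram matrix of $p\le n$ independent uniform unit vectors has a density proportional to $\det^{(n-p-1)/2}$ [19]. O($n$) singlets are functions of $Q$. On them $T$ is unitarily equivalent, up to a constant factor, to the following kernel on $L^2(dQ)$:

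$$\int dC\,\chi(G)\,e^{n\Phi(G)},\qquad \chi=\frac{(\det Q\det Q')^{(N+1)/4}}{(\det G)^{N+1/2}}, \tag{B1}$$

$$\Phi=\tfrac12\ln\det G-\tfrac14\ln\det Q-\tfrac14\ln\det Q'+K[\tfrac14\operatorname{tr}A(Q+Q')+\operatorname{tr}C].$$

Here $G$ ranges over the bounded convex set of positive definite matrices with unit diagonal. The logarithmic terms equal

$$\tfrac14\ln\det(Q'-C^TQ^{-1}C)+\tfrac14\ln\det(Q-CQ'^{-1}C^T).$$

Schur complements are matrix-concave, so $\Phi$ is concave.

*The maximum –* In a real eigenbasis of $A$, define $G_*$ by

$$Q_*=Q_*'=\operatorname{diag}(c_i),\qquad C_*=\operatorname{diag}(c_ie^{-\omega_i}),\qquad c_i=\frac1{2K\sinh\omega_i}.$$

By translation invariance and Eq. (12), $Q_*$ has unit diagonal in the site basis. At $G_*$ one finds $\partial_C\Phi=0$ and $\partial_Q\Phi=\partial_{Q'}\Phi=(K\mu/4)\mathbb 1$. The latter vanishes on variations with zero diagonal, so $G_*$ is the maximum.

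Put $G=G_*+n^{-1/2}\delta$, where $\delta$ has blocks $X$, $X'$ and $Y$. Then $n[\Phi(G)-\Phi(G_*)]$ tends to

$$-\tfrac14\operatorname{tr}(G_*^{-1}\delta)^2+\tfrac18\operatorname{tr}(Q_*^{-1}X)^2+\tfrac18\operatorname{tr}(Q_*^{-1}X')^2 .$$

The first term is the Gaussian weight with covariance $G_{*\alpha\gamma}G_{*\beta\delta}+G_{*\alpha\delta}G_{*\beta\gamma}$. Under it, $X_{ij}$ and $X'_{ij}$ have variance $c_ic_j(1+\delta_{ij})$ and correlation coefficient $e^{-E_{ij}}$, where $E_{ij}=\omega_i+\omega_j$. Integrating over $Y$ therefore leaves

$$\exp\Big\{-\frac18\sum_{i,j}\frac{\cosh E_{ij}\,(X_{ij}^2+X_{ij}'^2)-2X_{ij}X_{ij}'}{c_ic_j\sinh E_{ij}}\Big\}, \tag{B2}$$

with $X$ and $X'$ restricted to have zero diagonal in the site basis. Since $\cosh E_{ij}>1$, the Hessian of $\Phi$ is negative definite. The same covariances give the conditional mean

$$\langle Y_{ii}\rangle_{X,X'}=\frac{X_{ii}+X_{ii}'}{2\cosh\omega_i}. \tag{B3}$$

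*Convergence –* Concavity, the nondegenerate maximum and the bounded domain imply $\Phi(G)-\Phi(G_*)\le-c\,\|G-G_*\|^2$ for some $c>0$. This holds locally uniformly in $K$, so we may center at $G_*(K_n)$. Since $\det G\le\det Q\det Q'\le1$, the function $\chi e^{(4N+2)\Phi}$ is bounded. The rescaled integrand of (B1) is thus dominated by a fixed Gaussian.

Extend the rescaled kernels by zero and normalize them. They then converge to (B2) in Hilbert–Schmidt norm. The same holds after inserting a polynomial in $\delta$ or a bounded continuous function of $G$. In each symmetry sector the eigenvalues converge, and so do the eigenvectors of simple eigenvalues.

*Singlet spectrum –* Give the space of zero-diagonal $X$ the scalar product $\sum_{i,j}X_{ij}^2/(c_ic_j\sinh E_{ij})$. Diagonalize the quadratic form that carries the extra factor $\cosh E_{ij}$, and call its eigenvalues $\cosh E_\nu$. Then (B2) is a product of Mehler kernels. Its gaps are $\sum_\nu m_\nu E_\nu$ with integers $m_\nu\ge0$, and every $E_\nu\ge2\omega_1$.

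A $\mathcal G$-invariant mode is diagonal in momentum. Its entries $X_k$ have the symmetry of the square and satisfy $\sum_kX_k=0$. With a Lagrange multiplier $\ell$, the mode equation is

$$\frac{\cosh2\omega_k-\cosh E}{c_k^2\sinh2\omega_k}\,X_k=\ell. \tag{B4}$$

If $\ell=0$, then $X$ is supported on the level $2\omega_k=E$. The lowest level is a single orbit of $\mathcal G$, so $\sum_kX_k=0$ excludes it, and $E\ge2\omega_2$. If $\ell\ne0$, the constraint becomes $\Pi_L(E)=0$, which has no root below $2\omega_1$. The lowest invariant one-quantum level is therefore $E_*$, and it is simple.

States with several quanta lie higher:

- In the antiperiodic case their gaps are at least $4\omega_1$, which exceeds $E_*$ by hypothesis.
- In the periodic case the lowest level consists of $k=0$ alone. The argument just given shows that every translation-invariant mode has $E\ge E_*$. The modes orthogonal to these have no $(0,0)$ entry, so they have $E\ge\omega_1+\omega_2$. Two quanta thus cost more than $E_*$, because $E_*<2\omega_2$.

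*Energy correlations –* Let $|j\rangle$ be the invariant eigenstates of $T$, with decreasing eigenvalues $\Lambda_j$. The layer energy is proportional to $\operatorname{tr}AQ_z+\operatorname{tr}C_{z-1}+\operatorname{tr}C_z$. For $z\ge2$,

$$G_e(z)\propto\sum_{j\ge1}\gamma_j^2\Big(\frac{\Lambda_j}{\Lambda_0}\Big)^z,\qquad \gamma_j=\langle j|\operatorname{tr}AQ|0\rangle+\Big(\frac1{\Lambda_0}+\frac1{\Lambda_j}\Big)\langle j|T_C|0\rangle,$$

where $T_C$ is $T$ with $\operatorname{tr}C$ inserted. Constants added to either insertion drop out of $\gamma_j$.

In the limit, $\langle1|X|0\rangle$ is a nonzero multiple of the solution of (B4) with $\ell=1$. By (B3), $\sqrt n\,\gamma_1$ tends to a nonzero multiple of

$$\sum_kX_k\Big[A_k+\frac{1+\cosh E_*}{\cosh\omega_k}\Big]=-\sum_kX_k\,\frac{\cosh2\omega_k-\cosh E_*}{\cosh\omega_k}=-2\sum_kc_k^2\sinh\omega_k=-\frac NK .$$

The first equality uses $A_k=\mu-2\cosh\omega_k$ and $\sum_kX_k=0$. Thus $\gamma_1\neq0$ for large $n$, and $1/\xi_e=\ln(\Lambda_0/\Lambda_1)\to E_*$.

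*Spin correlations –* A wave function in the vector representation has the form $S^TQ^{-1/2}f(Q)$, with $f\in\mathbb R^N$ and squared norm $\int|f|^2$. On such functions $T$ is given by (B1) with the contraction $Q^{-1/2}CQ'^{-1/2}$ inserted. The limit is (B2) tensored with $\operatorname{diag}(e^{-\omega_i})$. The top eigenvalue of this sector, divided by $\Lambda_0$, therefore tends to $e^{-\omega_1}$.

The layer spin acting on $|0\rangle$ converges to $Q_*^{1/2}(1,\dots,1)^T\otimes|0\rangle$. This vector has a nonzero component in the lowest level. That is obvious for periodic boundaries, and for antiperiodic ones it follows from $\sum_{x=0}^{L-1}e^{i\pi x/L}\ne0$. Hence $1/\xi_\sigma\to\omega_1$, which completes the proof of (i).

## Appendix C: The scaling limit and the bound

*Scaling limit –* Put $\mu=6+\Delta^2/L^2$. Let $p_t(x)=e^{-2t}I_x(2t)$ be the heat kernel on $\mathbb Z$, and define

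$$P_0=L\,p_{L^2\tau}(0),\qquad P=L\sum_l(\pm1)^l\,p_{L^2\tau}(lL),$$

with the lower sign for antiperiodic boundaries. The heat-kernel representation of the propagator gives

$$L\Big[\frac1N\sum_k\frac1{2\sinh\omega_k}-K_c\Big]=\int_0^\infty d\tau\,P_0\,\big[e^{-\tau\Delta^2}P^2-P_0^2\big].$$

As $L\to\infty$, the integrand tends pointwise to that of $F$ in Eq. (14).

To dominate it, note that $P_0\le{\rm const}\cdot\tau^{-1/2}$. Since $p_t(x)$ decreases in $|x|$, the difference $|P-P_0|$ is at most twice the weight of $|x|\ge L/2$. By Chebyshev's inequality this is at most $16\tau$. The integrand is therefore $O(\tau^{-1/2})$ for $\tau\le1$. For $\tau\ge1$, the momentum representation shows that $e^{-\tau\Delta^2}P^2$ decays exponentially, uniformly in large $L$. The integrand is then $O(\tau^{-3/2})$.

Thus the left side converges to $F(\Delta^2)$. Both functions are strictly decreasing in $\Delta^2$, and $F$ runs from $+\infty$ to $-\infty$. The roots therefore converge, and $L\omega_k\to\Omega_k$.

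In continuum units the terms of $L^{-3}\Pi_L(E/L)$ are $O(|k|^{-3})$, uniformly in $L$. Their sum converges to twice the second sum in Eq. (14). Monotonicity then gives $LE_*\to\mathcal E$. Statement (ii) follows from (i) once (iii) is proved, since (iii) ensures $E_*<4\omega_1$ for large $L$.

*Lower bound on $\Omega_1$ –* The antiperiodic momenta have $k^2=2\pi^2m$ with $m$ odd. The multiplicity $r(m)$ is the number of representations of $m$ as a sum of two squares, so $r=4,8,4,8$ for $m=1,5,9,13$. Write $\Omega_k^2=2\pi^2(\eta+m-1)$ and $b=\pi(1-\eta)/2$. Then

$$4\pi F=\int_0^\infty\frac{d\tau}{\sqrt\tau}\Big[e^{b\tau}\theta_2(\tau)^2-\frac1\tau\Big].$$

Take $\eta=2/3$, so that $b=\pi/6$. For $\tau>1$ keep only $m=1$. For $\tau<1$ use $\theta_2^2\ge\tau^{-1}(1-4e^{-\pi/\tau})$. This gives

$$4\pi F\ge4\sqrt3\,\operatorname{erfc}\sqrt{\pi/3}-2+2b+\frac{b^2}3-4e^b\operatorname{erfc}\sqrt\pi>1.024-2+1.138-0.083>0 .$$

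Since $F$ decreases in $\eta$, its root satisfies $\eta>2/3$.

*Upper bound on $\rho$ –* With $t_m=1+(m-1)/\eta$, the second equation in (14) reads

$$f(\rho,\eta)\equiv\sum_{m\ {\rm odd}}\frac{r(m)}{\sqrt{t_m}\,(t_m-\rho^2/4)}=0,\qquad 1<\rho^2/4<t_5 .$$

The function $f$ increases with $\rho$ on this interval. If $t_5\le3.61$, then $\rho<3.8$ at once. Otherwise, at $\rho=3.8$, every term with $m>1$ is positive and increases with $\eta$. Hence $f(3.8,\eta)\ge f(3.8,2/3)$.

At $\eta=2/3$, each term with $m\ge17$ exceeds $r(m)(3m/2)^{-3/2}$. With Dirichlet's beta function $\beta_D$,

$$\sum_{m\ {\rm odd}}\frac{r(m)}{m^{3/2}}=4(1-2^{-3/2})\,\zeta(\tfrac32)\,\beta_D(\tfrac32)=5.8397\ldots,$$

and the terms with $m\ge17$ contribute more than $0.805$ to this sum. Evaluating $m=1,5,9,13$ directly,

$$f(3.8,2/3)>-1.533+0.891+0.118+0.119+0.438>0 .$$

Therefore $\rho<3.8$, which proves (iii).

Retaining further terms in the same two series gives $\eta=0.68229$ and $\rho^2\eta/4=2.360$. These are the values in Eq. (15).
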